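\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\JJ}{\mathbb J}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On Wick's formula for the global fluctuations\\ of non-colliding processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multi-time linear statistics of determinantal processes whose
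biorthogonal families obey banded recurrences. Duits proved that their
fluctuations are determined by the recurrence coefficients of index close to the
number of particles, and that they are Gaussian when these coefficients converge
along the diagonals. We give a short proof of both statements that uses only
finite linear algebra. The centered moments are written as matrix elements on an
exterior power. One inequality then gives the comparison theorem, and one
commutator identity gives Wick's formula. The argument is uniform in the layers,
so a growing number of layers needs no separate treatment. For orthogonal
polynomials we also extend the Central Limit Theorem to locally Lipschitz test
functions.
\end{abstract}

\section{Introduction}

A large system of non-intersecting paths defines a random surface, and in many
models this surface fluctuates like a Gaussian Free Field. Duits \cite{D} found
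a general reason for this. If the biorthogonal functions of the model satisfy
recurrences with a bounded number of terms, and the coefficients have limits,
then multi-time linear statistics obey a Central Limit Theorem. This covers
Dyson's Brownian motion, its analogues for the other classical orthogonal
polynomials, and lozenge tilings of a hexagon.

The proof in \cite{D} expands the logarithm of a Fredholm determinant, localizes
the cumulants, and evaluates a Toeplitz model by an operator identity of
Ehrhardt \cite{E}. Further trace norm estimates are needed when the number of
times grows. \emph{Our aim is to obtain the same theorems directly from an exact
recursion for the moments.} For polynomial test functions, the only outside
tools are Andr\'eief's identity and the method of moments.

The mechanism can be seen in the stationary Dyson process \cite{Dyson} with $n$
particles, observed at times $\tau_1<\dots<\tau_N$. Let $p_j$ be the orthonormal
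polynomials of the centered Gaussian law of variance $1/n$. The functions
attached to time $\tau_m$ are $\ee^{-(j-1)\tau_m}p_{j-1}$, $j\ge1$.
Multiplication by $x$ acts on them by the matrix $\JJ_m$ with non-zero entries
\begin{equation}\label{eq:dyson}
(\JJ_m)_{j,j+1}=\ee^{\tau_m}\sqrt{j/n},\qquad
(\JJ_m)_{j+1,j}=\ee^{-\tau_m}\sqrt{j/n}.
\end{equation}
If $U$ is the strictly upper triangular part of $\JJ_1$, then
\[
[U,\JJ_m]=\tfrac1n\,\ee^{\tau_1-\tau_m}\,{\rm Id}.
\]
Each entry of this commutator tends to zero. Yet its first $n$ diagonal entries
add up to $\ee^{\tau_1-\tau_m}$, the covariance of the sums of the positions at
times $\tau_1$ and $\tau_m$. We will see that this is the general pattern.
Partial traces of such commutators are the covariances in Wick's formula, and
their entries near position $(n,n)$ bound the error. These entries are small
because banded Toeplitz matrices commute away from their corner.

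\subsubsection*{Overview of the rest of the paper}
Section \ref{sec:results} contains the model, the theorems and a discussion of
earlier work. The formula for the moments is derived in Section \ref{sec:wedge}.
The inequality and the commutator identity are in Section \ref{sec:expansion},
and Section \ref{sec:proofs} deduces the theorems from them.

\section{Statement of results}\label{sec:results}

We treat fixed and growing numbers of layers together. Theorem numbers of
\cite{D} refer to its arXiv version. No result of \cite{D} is used in the proofs.

\subsection{The model}

Let $\mu_1,\dots,\mu_N$ be $\sigma$-finite Borel measures on $\bbR$, and let
\[
\mathcal T_m u(y)=\int u(x)T_m(x,y)\dd\mu_m(x)
\]
be bounded integral operators from $L^2(\mu_m)$ to $L^2(\mu_{m+1})$. The random
points $x_{j,m}$, with $1\le j\le n$ and $1\le m\le N$, are drawn from a
probability measure with density
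\begin{equation}\label{eq:model}
\frac1{(n!)^N}\det\big(\phi_{i,1}(x_{j,1})\big)
\prod_{m=1}^{N-1}\det\big(T_m(x_{i,m},x_{j,m+1})\big)\,
\det\big(\psi_{i}(x_{j,N})\big)
\end{equation}
with respect to $\prod_{j,m}{\rm d}\mu_m(x_{j,m})$. All determinants are
$n\times n$, and $\psi_i\in L^2(\mu_N)$.

\begin{assumption}\label{as}
The functions $\phi_{i,1}\in L^2(\mu_1)$ are given for all $i\ge1$, and the
functions $\phi_{i,m}=\mathcal T_{m-1}\cdots\mathcal T_1\phi_{i,1}$ satisfy
\begin{enumerate}
\item $\int\phi_{i,N}\psi_j\dd\mu_N=\delta_{ij}$ for $i\ge1$ and $1\le j\le n$;
\item $x\phi_{i,m}(x)=\sum_{j\ge1}(\JJ_m)_{ij}\phi_{j,m}(x)$ for $i\ge1$ and
$1\le m\le N$, where $\JJ_m$ has bandwidth at most $\rho$, that is,
$(\JJ_m)_{ij}=0$ for $|i-j|>\rho$.
\end{enumerate}
\end{assumption}

All the data, including $N$, may depend on $n$. Only $\rho$ is fixed.

\subsection{Fluctuations of linear statistics}

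We study the statistics
\begin{equation}\label{eq:stat}
X_n(f)=\sum_{m=1}^Nw_m\sum_{j=1}^nf(m,x_{j,m}),\qquad
\sum_{m=1}^N|w_m|\le\kappa .
\end{equation}
The real weights $w_m$ and the real function $f$ may depend on $n$, while
$\kappa$ does not. We call $f$ a \emph{polynomial test function} if each
$f(m,\cdot)$ is a polynomial, with degree and coefficients bounded uniformly in
$m$ and $n$.

The first theorem is the comparison principle.

\begin{theorem}\label{th:comp}
Consider two models satisfying Assumption \ref{as} with the same $N$, with
matrices $\JJ_m,\tilde\JJ_m$ and expectations $\EE,\tilde\EE$. Suppose that for
all $k,l\in\bbZ$, as $n\to\infty$,
\[
\max_m\big|(\tilde\JJ_m)_{n+k,n+l}\big|=O(1),\qquad
\max_m\big|(\JJ_m-\tilde\JJ_m)_{n+k,n+l}\big|\to0 .
\]
Then for every polynomial test function $f$ and every $k\in\bbN$,
\[
\EE\big[(X_n(f)-\EE X_n(f))^k\big]
-\tilde\EE\big[(X_n(f)-\tilde\EE X_n(f))^k\big]\to0 .
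\]
\end{theorem}

The second is the Central Limit Theorem. We write $\wedge$ and $\vee$ between
numbers for their minimum and maximum.

\begin{theorem}\label{th:clt}
Let Assumption \ref{as} hold. Let $a^{(m)}(z)=\sum_{|j|\le\rho}a^{(m)}_jz^j$
have real coefficients, which may depend on $n$ and are bounded uniformly in $m$
and $n$. Suppose that for all $k,l\in\bbZ$,
\begin{equation}\label{eq:limit}
\max_m\big|(\JJ_m)_{n+k,n+l}-a^{(m)}_{k-l}\big|\to0 .
\end{equation}
For a polynomial test function $f$, expand
$f(m,a^{(m)}(z))=\sum_\ell f^{(m)}_\ell z^\ell$ and put
\begin{equation}\label{eq:V}
V_n(f)=\sum_{m,m'=1}^Nw_mw_{m'}\sum_{\ell\ge1}
\ell\,f^{(m\wedge m')}_{-\ell}f^{(m\vee m')}_{\ell}.
\end{equation}
If $V_n(f)\to\sigma^2$, then $X_n(f)-\EE X_n(f)\to N(0,\sigma^2)$ in
distribution and with all moments.
\end{theorem}

Suppose that $N$, $f$ and $a^{(m)}$ do not depend on $n$ and that $w_m=1$. Then
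$V_n(f)$ is constant, so the last condition holds with
\begin{equation}\label{eq:fixed}
\sigma^2=2\sum_{m<m'}\sum_{\ell\ge1}\ell f^{(m)}_{-\ell}f^{(m')}_\ell
+\sum_m\sum_{\ell\ge1}\ell f^{(m)}_{-\ell}f^{(m)}_\ell .
\end{equation}
In this case the two theorems are \cite[Theorems 2.2 and 2.3]{D}.

\begin{remark}
In \eqref{eq:fixed} the negative index belongs to the earlier layer. The
statements of \cite[Theorems 2.3 and 2.7]{D} have the signs the other way round.
This is a misprint: the trace computed in the proof there agrees with
\eqref{eq:fixed}, as does \cite[Corollary 2.4]{D}. For \eqref{eq:dyson} and
$f(m,x)=x$, the other order would give two variables of variance $1$ the
covariance $\ee^{\tau_2-\tau_1}>1$.
\end{remark}

For $N=1$ these results go back to Breuer and Duits \cite{BD}. The use of
recurrence matrices, and the insight that only their entries near $(n,n)$
matter, are theirs. Lambert \cite{L} reproved that case by lattice path
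expansions of the cumulants and Soshnikov's combinatorial lemma \cite{So}.
Closest to the present argument is the work of Duits, Fahs and Kozhan \cite{DFK}
on single-time multiple orthogonal polynomial ensembles, where Ehrhardt's
identity is replaced by the Baker--Campbell--Hausdorff formula. All of these
proofs analyze the logarithm of a determinant, a step that we do not need.

The algebra that we use instead is classical. It is the bosonization of
one-dimensional fermions, in which the commutator of two density modes reduces
to a scalar created at the Fermi level. See Mattis and Lieb \cite{ML}, and
\cite{KR,O} for the formulation on the infinite wedge space. Spohn \cite{Sp}
used free fermions to study the space-time fluctuations of Dyson's model, and
the splitting into triangular parts also occurs in \cite{BD,D}. What we add is
the observation that the commutator calculation can be done at finite $n$ on the
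recurrence matrices themselves, with its error controlled by the elementary
Lemma \ref{lem:local}.

\subsection{Varying $N_n$}

Let $t_0<t_1<\dots<t_{N+1}$ be a partition, depending on $n$, of a fixed compact
interval $I$, with mesh tending to zero. Take
\begin{equation}\label{eq:riemann}
w_m=t_{m+1}-t_m,\qquad f(m,x)=g(t_m,x),
\end{equation}
so that $\kappa=|I|$. If $g(t,x)$ is a polynomial in $x$ whose coefficients are
bounded functions of $t$, then Theorem \ref{th:comp} is \cite[Theorem 2.6]{D}.
The next statement is \cite[Theorem 2.7]{D}.

\begin{corollary}\label{cor:growing}
Let $a(t,z)=\sum_{|j|\le\rho}a_j(t)z^j$ and the polynomial $g(t,x)$ have bounded
piecewise continuous coefficients, and write
$g(t,a(t,z))=\sum_\ell g_\ell(t)z^\ell$. If Assumption \ref{as} and
\eqref{eq:limit} hold with $a^{(m)}=a(t_m,\cdot)$, then the statistic given by
\eqref{eq:riemann} satisfies the conclusion of Theorem \ref{th:clt} with
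\[
\sigma^2=2\sum_{\ell\ge1}\ell\iint_{s,t\in I,\ s<t}g_{-\ell}(s)g_\ell(t)\dd s\dd t .
\]
\end{corollary}

\begin{proof}
The finite sum $\sum_{\ell\ge1}\ell g_{-\ell}(s\wedge t)g_\ell(s\vee t)$ is
bounded on $I^2$ and continuous off finitely many lines. Up to the cells with a
side $[t_0,t_1]$, whose total area tends to zero, \eqref{eq:V} is a Riemann sum
for this function.
\end{proof}

\begin{remark}
The definition of this statistic in \cite[Section 2.3]{D} displays the reciprocal
of $t_{m+1}-t_m$, but the proofs there use \eqref{eq:riemann}. They also take
the bounds on $g(t,\cdot)$ (degree and coefficients, or growth and derivative)
to be uniform in $t$. We state this uniformity explicitly.
\end{remark}

\subsection{Orthogonal polynomials and Lipschitz test functions}

Let $p_{j,m}$ be the orthonormal polynomials of $\mu_m$, with Jacobi matrix
$(\mathcal J_m)_{ij}=\int xp_{i-1,m}p_{j-1,m}\dd\mu_m$ and kernel
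$K_m(x,y)=\sum_{j=0}^{n-1}p_{j,m}(x)p_{j,m}(y)$. Suppose that
\begin{equation}\label{eq:op}
\phi_{j,m}=c_{j,m}\,p_{j-1,m},\qquad
\mathcal T_m^*\cdots\mathcal T_{N-1}^*\psi_j=p_{j-1,m}/c_{j,m},
\end{equation}
where $\mathcal T_m^*$ is the integral operator with the transposed kernel. Then
$(\JJ_m)_{ij}=(c_{i,m}/c_{j,m})(\mathcal J_m)_{ij}$. Suppose further that there
are numbers $\alpha_m$, $\beta_m$ and $\tau_1\le\dots\le\tau_N$, bounded
uniformly in $m$ and $n$, such that for each $k\in\bbZ$, uniformly in $m$,
\begin{equation}\label{eq:oplimit}
\begin{gathered}
(\mathcal J_m)_{n+k,n+k+1}-\alpha_m\to0,\qquad
(\mathcal J_m)_{n+k,n+k}-\beta_m\to0,\\
c_{n+k,m}/c_{n+k+1,m}-\ee^{\tau_m}\to0 .
\end{gathered}
\end{equation}
Then \eqref{eq:limit} holds with
$a^{(m)}(z)=\beta_m+\alpha_m(\ee^{-\tau_m}z+\ee^{\tau_m}/z)$. Substituting
$z=\ee^{\tau_m+{\rm i}\theta}$ gives
\[
f^{(m)}_\ell=\ee^{-\ell\tau_m}\hat f^{(m)}_\ell,\qquad
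\hat f^{(m)}_\ell=\frac1\pi\int_0^\pi f(m,\beta_m+2\alpha_m\cos\theta)\cos\ell\theta\dd\theta,
\]
and \eqref{eq:V} becomes
\begin{equation}\label{eq:Vop}
V_n(f)=\sum_{m,m'=1}^Nw_mw_{m'}\sum_{\ell\ge1}
\ell\,\ee^{-\ell|\tau_m-\tau_{m'}|}\hat f^{(m)}_\ell\hat f^{(m')}_\ell .
\end{equation}
This yields \cite[Corollaries 2.4 and 2.8]{D}. For non-polynomial $f$ we take
\eqref{eq:Vop} as the definition of $V_n(f)$.

\begin{theorem}\label{th:lip}
Assume \eqref{eq:op} and \eqref{eq:oplimit}, and suppose that for some compact
$E\subset\bbR$ and every $r\in\bbN$,
\begin{equation}\label{eq:tail}
\max_m\int_{\bbR\setminus E}|x|^rK_m(x,x)\dd\mu_m(x)\to0 .
\end{equation}
Let $f(m,\cdot)$ be polynomially bounded on $\bbR$ and Lipschitz on each compact
interval, uniformly in $m$ and $n$.
\begin{enumerate}
\item If $V_n(f)\to\sigma^2$, then $X_n(f)-\EE X_n(f)\to N(0,\sigma^2)$ in
distribution.
\item In the setting \eqref{eq:riemann}, let $\alpha_m,\beta_m,\tau_m$ be the
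values at $t_m$ of bounded piecewise continuous functions
$\alpha,\beta,\tau$, with $\tau$ non-decreasing. Let $g$ be piecewise continuous
in $t$ and obey the above bounds in $x$ uniformly in $t$. Then
\[
V_n(f)\to\sum_{\ell\ge1}\ell\iint_{I^2}
\ee^{-\ell|\tau(s)-\tau(t)|}\hat g_\ell(s)\hat g_\ell(t)\dd s\dd t,
\]
where
$\hat g_\ell(t)=\frac1\pi\int_0^\pi g(t,\beta(t)+2\alpha(t)\cos\theta)\cos\ell\theta\dd\theta$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorems 2.5 and 2.9]{D}. Those results ask for $C^1$ test
functions, for the rate $o(1/n)$ in \eqref{eq:tail} and, when $N$ grows, for
$N\sum_m(t_{m+1}-t_m)^2$ to be bounded. The passage to the Gaussian Free Field
in \cite[Section 2.4]{D} consists of rewriting the last variance as a Dirichlet
norm, and we do not repeat it.

\section{From linear statistics to the exterior power}\label{sec:wedge}

In this section $n$ is fixed. Let $e_1,e_2,\dots$ be the standard basis of the
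finitely supported row vectors, so that a banded matrix acts by
$e_iA=\sum_jA_{ij}e_j$. The $n$-th exterior power of this space has the basis
\[
e_S=e_{s_1}\wedge\dots\wedge e_{s_n},\qquad S=\{s_1<\dots<s_n\}.
\]
We put $[n]=\{1,\dots,n\}$ and $\Omega=e_{[n]}$. Operators act from the right,
and $\langle R\rangle$ denotes the coefficient of $\Omega$ in $\Omega R$. For a
banded matrix $A$ define
\begin{gather*}
(v_1\wedge\dots\wedge v_n)\Gamma(A)
=\sum_{i=1}^nv_1\wedge\dots\wedge v_iA\wedge\dots\wedge v_n,\\
\Gamma_0(A)=\Gamma(A)-\tr_nA,\qquad
\tr_nA=\sum_{i\le n}A_{ii}=\langle\Gamma(A)\rangle .
\end{gather*}
Our main object is the multilinear form
\[
M(A_1,\dots,A_k)=\langle\Gamma_0(A_1)\cdots\Gamma_0(A_k)\rangle .
\]
It equals $1$ for $k=0$ and $0$ for $k=1$. All sums involved are finite, so it
does not matter whether the matrices are bounded.

\begin{lemma}\label{lem:moments}
Let Assumption \ref{as} hold, let $m_1\le\dots\le m_k$, and let $q_1,\dots,q_k$
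be real polynomials. Then the variables $Y_i=\sum_jq_i(x_{j,m_i})$ satisfy
\[
\EE\prod_{i=1}^k(Y_i-\EE Y_i)=M\big(q_1(\JJ_{m_1}),\dots,q_k(\JJ_{m_k})\big).
\]
\end{lemma}

\begin{proof}
For $x\in\bbR^n$ put $\Phi_m[e_S](x)=\det(\phi_{s_i,m}(x_j))$, and extend
$\Phi_m$ linearly. For every vector $v$ and polynomial $q$ we have, almost
everywhere,
\begin{align}
\Big(\sum_jq(x_j)\Big)\Phi_m[v](x)&=\Phi_m\big[v\,\Gamma(q(\JJ_m))\big](x),\label{eq:a}\\
\frac1{n!}\int\Phi_m[v](x)\det\big(T_m(x_i,y_j)\big)\dd\mu_m^{\otimes n}(x)&=\Phi_{m+1}[v](y),\label{eq:b}\\
\frac1{n!}\int\Phi_N[v](x)\det\big(\psi_i(x_j)\big)\dd\mu_N^{\otimes n}(x)&=\text{coefficient of $\Omega$ in $v$}.\label{eq:c}
\end{align}
It is enough to check these for $v=e_S$. By the Leibniz formula, the left side
of \eqref{eq:a} is the sum over $i$ of the determinants in which $\phi_{s_i,m}$
is replaced by $q\phi_{s_i,m}=\sum_jq(\JJ_m)_{s_i,j}\phi_{j,m}$. This is the
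right side. The other two formulas follow from Assumption \ref{as} and
Andr\'eief's identity
\[
\frac1{n!}\int\det(u_i(x_j))\det(\tilde u_i(x_j))\dd\mu^{\otimes n}(x)
=\det\Big(\int u_i\tilde u_j\dd\mu\Big),
\]
which is valid whenever all $u_i\tilde u_j$ are integrable.

The first determinant in \eqref{eq:model} is $\Phi_1[\Omega]$. Multiply the
density by $Y_1\cdots Y_k$ and integrate over the layers in the order
$1,\dots,N$. At each layer, absorb the factors $Y_i$ of that layer by
\eqref{eq:a}, and then apply \eqref{eq:b}, or \eqref{eq:c} at the last layer.
The result is
\begin{equation}\label{eq:raw}
\EE[Y_1\cdots Y_k]=\big\langle\Gamma(q_1(\JJ_{m_1}))\cdots\Gamma(q_k(\JJ_{m_k}))\big\rangle .
\end{equation}
To justify the iterated integration, first run it for $Y_1^2\cdots Y_k^2$, where
Tonelli's theorem applies. The answer is finite, so Fubini's theorem applies to
$Y_1\cdots Y_k$. The case $k=1$ gives $\EE Y_i=\tr_nq_i(\JJ_{m_i})$. Expanding
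the centered product and using \eqref{eq:raw} on each term proves the lemma.
\end{proof}

\section{Expansion of the moments}\label{sec:expansion}

We now study $M$ for arbitrary banded matrices. Both lemmas of this section use
the formula
\begin{equation}\label{eq:action}
e_S\Gamma_0(A)=\Big(\sum_{i\in S\setminus[n]}A_{ii}-\sum_{i\in[n]\setminus S}A_{ii}\Big)e_S
+\sum_{i\in S,\ j\notin S}\pm A_{ij}\,e_{(S\setminus\{i\})\cup\{j\}},
\end{equation}
which holds because a wedge product with a repeated factor vanishes. The signs
will play no role.

\subsection{A comparison principle}

Let $W_r=\{i\ge1:n-r<i\le n+r\}$ and $\|A\|_r=\sum_{i,j\in W_r}|A_{ij}|$.

\begin{lemma}\label{lem:local}
If $A_1,\dots,A_k$ have bandwidth at most $b$, then
\[
|M(A_1,\dots,A_k)|\le\|A_1\|_{kb}\cdots\|A_k\|_{kb}.
\]
\end{lemma}

\begin{proof}
Let $H_r$ be the span of the $e_S$ for which $S$ and $[n]$ agree outside $W_r$,
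equipped with the $\ell^1$ norm of the coefficients. For such an $S$, the
conditions $i\in S$ and $j\notin S$ force $i\le n+r$ and $j>n-r$. If also
$|i-j|\le b$, then $i,j\in W_{r+b}$. So for $A$ of bandwidth at most $b$, only
entries with both indices in $W_{r+b}$ contribute to \eqref{eq:action}, each at
most once. Hence $\Gamma_0(A)$ maps $H_r$ into $H_{r+b}$ with norm at most
$\|A\|_{r+b}$. Apply this $k$ times, starting from $\Omega\in H_0$.
\end{proof}

Let $\mathcal A$ be the set of $n$-dependent matrices $A$ of bounded bandwidth
such that $A_{n+k,n+l}=O(1)$ for all $k,l\in\bbZ$. For $A,B\in\mathcal A$ write
$A\approx B$ if $(A-B)_{n+k,n+l}\to0$ for all $k,l\in\bbZ$. The sum in
$(AB)_{n+k,n+l}=\sum_jA_{n+k,n+j}B_{n+j,n+l}$ runs over a bounded range of $j$.
Therefore $\mathcal A$ is an algebra over the bounded scalar sequences, and
$\approx$ is compatible with its operations.

\begin{corollary}\label{cor:local}
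For $A_1,\dots,A_k\in\mathcal A$ we have $M(A_1,\dots,A_k)=O(1)$. If
$A_i\approx B_i$ for all $i$, then $M(A_1,\dots,A_k)-M(B_1,\dots,B_k)\to0$.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:local}, and for the second claim replace one argument at a
time.
\end{proof}

\subsection{A commutator identity}

\begin{lemma}\label{lem:comm}
Let $A_1,\dots,A_k$ be banded with $k\ge2$, and let $U$ be the strictly upper
triangular part of $A_1$. With $c(A,B)=\sum_{r\le n<s}A_{rs}B_{sr}$, we have
\begin{equation}\label{eq:rec}
\begin{split}
M(A_1,\dots,A_k)={}&\sum_{j=2}^kc(A_1,A_j)\,M(A_2,\dots,A_{j-1},A_{j+1},\dots,A_k)\\
&+\sum_{j=2}^kM(A_2,\dots,A_{j-1},[U,A_j],A_{j+1},\dots,A_k).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Put $R=\Gamma_0(A_2)\cdots\Gamma_0(A_k)$. For $S=[n]$, formula \eqref{eq:action}
involves only entries above the diagonal, so
$\Omega\Gamma_0(A_1)=\Omega\Gamma(U)$. Moreover, $\Gamma(U)$ strictly increases
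the sum of the elements of $S$, and this sum is smallest for $S=[n]$. So
$\langle R\,\Gamma(U)\rangle=0$, and
\[
M(A_1,\dots,A_k)=\langle[\Gamma(U),R]\rangle
=\sum_{j=2}^k\big\langle\Gamma_0(A_2)\cdots[\Gamma(U),\Gamma_0(A_j)]\cdots\Gamma_0(A_k)\big\rangle .
\]
In $\Gamma(U)\Gamma(B)-\Gamma(B)\Gamma(U)$, the terms in which $U$ and $B$ act on
different factors of the wedge product cancel. Hence
\[
[\Gamma(U),\Gamma_0(B)]=\Gamma([U,B])=\tr_n[U,B]+\Gamma_0([U,B]).
\]
Finally, $\tr_n[U,B]=\sum_{r\le n}\sum_s(U_{rs}B_{sr}-B_{rs}U_{sr})$. The terms
with $s\le n$ sum to zero. For $s>n$ we have $U_{sr}=0$ and $U_{rs}=(A_1)_{rs}$.
Thus $\tr_n[U,B]=c(A_1,B)$.
\end{proof}

\subsection{Special case of asymptotically Toeplitz matrices}

By a \emph{symbol} we mean an $n$-dependent Laurent polynomial
$F(z)=\sum_{|\ell|\le b}F_\ell z^\ell$ with $b$ fixed and bounded coefficients.
Its Toeplitz matrix $T(F)=(F_{i-j})_{i,j\ge1}$ belongs to $\mathcal A$. The
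matrices $T(F)T(G)$ and $T(FG)$ can differ only in their first $b$ rows, so
\begin{equation}\label{eq:toep}
T(F)T(G)\approx T(FG)\approx T(G)T(F).
\end{equation}

\begin{proposition}\label{prop:wick}
If $A_i\approx T(F^{(i)})$ for symbols $F^{(1)},\dots,F^{(k)}$, then
\[
M(A_1,\dots,A_k)=\sum_\pi\prod_{\substack{\{i,j\}\in\pi\\ i<j}}
\Big(\sum_{\ell\ge1}\ell F^{(i)}_{-\ell}F^{(j)}_\ell\Big)+o(1),
\]
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ into pairs.
\end{proposition}

\begin{proof}
This is clear for $k=0$ and $k=1$. For $k\ge2$ we use \eqref{eq:rec}. We have
$U\approx T(\sum_{\ell<0}F^{(1)}_\ell z^\ell)$, so $[U,A_j]\approx0$ by
\eqref{eq:toep}. By Corollary \ref{cor:local}, the second sum in \eqref{eq:rec}
tends to zero. For $n\ge\ell$ there are exactly $\ell$ pairs $r\le n<s$ with
$s-r=\ell$, so
\[
c(A_1,A_j)=\sum_{\ell\ge1}\ell F^{(1)}_{-\ell}F^{(j)}_\ell+o(1).
\]
The claim follows by induction on $k$, with the $j$-th term of the first sum
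accounting for the pairings that contain $\{1,j\}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Let $\xi_m=\sum_jf(m,x_{j,m})-\EE\sum_jf(m,x_{j,m})$. Then
\begin{equation}\label{eq:expand}
\EE\big[(X_n(f)-\EE X_n(f))^k\big]
=\sum_{m_1,\dots,m_k}w_{m_1}\cdots w_{m_k}\,\EE[\xi_{m_1}\cdots\xi_{m_k}].
\end{equation}
The absolute values of the coefficients add up to at most $\kappa^k$. So it is
enough to know $\EE[\xi_{m_1}\cdots\xi_{m_k}]$ up to $o(1)$, uniformly in the
layers. By symmetry we may assume $m_1\le\dots\le m_k$. We let these layers
depend on $n$ in an arbitrary way. This gives the uniformity, since for each $n$
we may choose the layers with the largest error.

\subsection{Proof of Theorem \ref{th:comp}}

\begin{proof}
The hypotheses say that $\JJ_{m_i},\tilde\JJ_{m_i}\in\mathcal A$ and
$\JJ_{m_i}\approx\tilde\JJ_{m_i}$. Hence
$f(m_i,\JJ_{m_i})\approx f(m_i,\tilde\JJ_{m_i})$. By Lemma \ref{lem:moments} and
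Corollary \ref{cor:local}, the joint moments in \eqref{eq:expand} for the two
models differ by $o(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:clt}}

\begin{proof}
By \eqref{eq:limit} we have $\JJ_{m_i}\approx T(a^{(m_i)})$, and then
\eqref{eq:toep} gives $f(m_i,\JJ_{m_i})\approx T\big(f(m_i,a^{(m_i)})\big)$.
Lemma \ref{lem:moments} and Proposition \ref{prop:wick} yield
\[
\EE[\xi_{m_1}\cdots\xi_{m_k}]=\sum_\pi\prod_{\{i,j\}\in\pi}
\Big(\sum_{\ell\ge1}\ell f^{(m_i\wedge m_j)}_{-\ell}f^{(m_i\vee m_j)}_\ell\Big)+o(1).
\]
Both sides are symmetric in the layers, so this holds uniformly for all
$m_1,\dots,m_k$. In \eqref{eq:expand} each pairing then contributes
$V_n(f)^{k/2}$. The $k$-th centered moment is therefore
$(k-1)!!\,V_n(f)^{k/2}+o(1)$ for even $k$, and $o(1)$ for odd $k$. These numbers
converge to the moments of $N(0,\sigma^2)$, a law that is determined by its
moments.
\end{proof}

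\subsection{Proof of Theorem \ref{th:lip}}

As in \cite{BD,D}, we approximate $f$ by polynomials and bound the variance of
the remainder. Under \eqref{eq:op}, integrating out the other layers by
Andr\'eief's identity shows that layer $m$ has density
$\frac1{n!}\det(p_{i-1,m}(x_j))^2$. For this orthogonal polynomial ensemble we
use the standard variance formula and the Christoffel--Darboux formula. With the
index $m$ omitted, they read
\begin{gather}
\Var\sum_jh(x_j)=\frac12\iint(h(x)-h(y))^2K(x,y)^2\dd\mu(x)\dd\mu(y),\label{eq:var}\\
(x-y)K(x,y)=\mathcal J_{n,n+1}\big(p_n(x)p_{n-1}(y)-p_{n-1}(x)p_n(y)\big).\label{eq:cd}
\end{gather}
Both are in \cite[Section 4]{H}, as is the idea of combining them with the weak
convergence of $p_n^2\dd\mu$.

\begin{proof}
Let $\alpha_*$ be a bound for all $|\alpha_m|$. Enlarge $E$ to a compact interval
that contains $[-1,1]$ and all the points $\beta_m\pm2\alpha_m$, and let $L$ be a
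common Lipschitz constant of the $f(m,\cdot)$ on $E$. Let $q(m,\cdot)$ be the
Bernstein polynomial of degree $D$ of $f(m,\cdot)$ on $E$. It is $L$-Lipschitz on
$E$ and lies within $L|E|/\sqrt D$ of $f(m,\cdot)$ there. Its coefficients are
fixed linear combinations of $D+1$ values of $f(m,\cdot)$, so $q$ is a
polynomial test function. Given $\eps>0$, fix $D$ so that $h=f-q$ satisfies
$|h|\le\eps$ on $E$.

\emph{Step 1: the limiting variance.} The Fourier coefficients of a
$2\pi$-periodic Lipschitz function $u$ satisfy $\sum|u_\ell|^2\le\sup|u|^2$ and
$\sum\ell^2|u_\ell|^2\le{\rm Lip}(u)^2$, by Parseval's identity. By the
Cauchy--Schwarz inequality, \eqref{eq:Vop} thus converges absolutely. Also,
$V_n(f)-V_n(q)$ is the associated symmetric bilinear form evaluated at $h$ and
$f+q$. The same inequalities give
\begin{equation}\label{eq:step1}
|V_n(f)-V_n(q)|\le4\kappa^2\alpha_*L\,\eps .
\end{equation}

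\emph{Step 2: the remainder.} Let $\Theta,\Theta'$ be independent and uniform on
$[0,\pi]$. We claim that
\begin{equation}\label{eq:step2}
\begin{split}
&\limsup_{n\to\infty}\max_m\Var\sum_jh(m,x_{j,m})\\
&\qquad\le\eta(\eps):=\EE\min\Big(8\alpha_*^2L^2,\frac{2\eps^2}{(\cos\Theta-\cos\Theta')^2}\Big).
\end{split}
\end{equation}
Choose a maximizing $m=m(n)$, and pass to a subsequence along which the upper
limit is attained and $(\alpha_m,\beta_m)$ converges to some
$(\alpha_\infty,\beta_\infty)$. We omit $m$ from the notation and estimate
\eqref{eq:var}.

Outside $E^2$ we have
$(h(x)-h(y))^2\le C(|x|^r1_{x\notin E}+|y|^r1_{y\notin E})$, with $C$ and $r$
independent of $n$. Since $\int K(x,y)^2\dd\mu(y)=K(x,x)$, this region
contributes $o(1)$ by \eqref{eq:tail}.

On $E^2$ we have $(h(x)-h(y))^2\le(x-y)^2G(x-y)$, where
$G(u)=4\min(L^2,\eps^2/u^2)$ is bounded and continuous. By \eqref{eq:cd}, this
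region contributes at most
\begin{equation}\label{eq:inside}
2\mathcal J_{n,n+1}^2\iint G(x-y)\,p_n(x)^2p_{n-1}(y)^2\dd\mu(x)\dd\mu(y).
\end{equation}
The $r$-th moments of the probability measures $p_n^2\dd\mu$ and
$p_{n-1}^2\dd\mu$ are $(\mathcal J^r)_{n+1,n+1}$ and $(\mathcal J^r)_{n,n}$. By
\eqref{eq:oplimit} and \eqref{eq:toep}, both tend to the constant term of
$(\beta_\infty+\alpha_\infty(z+1/z))^r$. So both measures converge weakly to the
law of the bounded variable $\beta_\infty+2\alpha_\infty\cos\Theta$. Hence
\eqref{eq:inside} tends to
$2\alpha_\infty^2\,\EE\,G(2\alpha_\infty(\cos\Theta-\cos\Theta'))\le\eta(\eps)$,
which proves \eqref{eq:step2}.

\emph{Step 3: conclusion.} Minkowski's inequality and \eqref{eq:step2} give
$\limsup_n\Var X_n(h)\le\kappa^2\eta(\eps)$. The sequence $V_n(q)$ is bounded,
and Theorem \ref{th:clt} applies to $q$ along every subsequence on which it
converges. Together with \eqref{eq:step1} this gives, for fixed $s\in\bbR$,
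\[
\limsup_{n\to\infty}\Big|\EE\,\ee^{{\rm i}s(X_n(f)-\EE X_n(f))}-\ee^{-s^2\sigma^2/2}\Big|
\le|s|\kappa\sqrt{\eta(\eps)}+O(\eps).
\]
By dominated convergence, $\eta(\eps)\to0$ as $\eps\to0$. This proves part 1.

For part 2, the Bernstein polynomial of $g(t,\cdot)$ has bounded piecewise
continuous coefficients. By the proof of Corollary \ref{cor:growing}, $V_n(q)$
converges to the stated expression with this polynomial in place of $g$. The
estimate \eqref{eq:step1} holds in the same way for the double integrals, with
$\kappa=|I|$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\end{document}
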